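\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\bG}{\overline{\mathcal{G}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
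\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{A Short Proof that Legendrian Loops Generate Cluster Modular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes showed that for Legendrian positive braid closures of finite, affine and extended affine Dynkin type, Legendrian loops generate a finite-index subgroup of the cluster modular group. Outside type $\tilde D$, they generate the whole group together with the Donaldson--Thomas transformation. We give a short proof in which no mutation sequence is written down. The loops are recognized mainly from the relations they satisfy and the way they permute the components of the link.
\end{abstract}

\maketitle

\section{Introduction}

In this note we reprove a theorem of Hughes \cite[Theorem 1.1]{Hughes} on the action of Legendrian loops on the sheaf moduli of Legendrian links in $(\R^3,\xi_{\mathrm{st}})$. We first obtain loops from the centralizer of a positive braid. We then show that they fill out the quotient of the cluster modular group by the Donaldson--Thomas transformation, without identifying any of them with a prescribed generator.

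\subsection{Context}
K\'alm\'an \cite{Kalman} found nontrivial Legendrian loops of torus links. Casals and Gao \cite{CasalsGao} used loops, together with Fraser's braid group action on Grassmannians \cite{Fraser}, to construct infinitely many exact Lagrangian fillings. Further loops were studied by Gao, Shen and Weng \cite{GSW20,GSW24} and by Casals and Ng \cite{CasalsNg}. By \cite{ShenWeng,CasalsWeng}, the sheaf moduli of a positive braid closure has a cluster structure, on which these loops act by cluster automorphisms. Independently of contact geometry, the cluster modular groups of the types considered here were determined in \cite{ASS,BGJ,Fraser,GK}.

Hughes compared the two sides generator by generator. His proof extracts the mutation sequence of each loop from a plabic fence or, in one case, from a long computation with Legendrian weaves. It matches these sequences with the generators of Greenberg and Kaufman \cite{GK} by means of tagged triangulations. In extended affine type it follows \cite{CasalsGao} and matches loops with Fraser's generators.

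\subsection{Main result}
For a positive braid $\beta$, let $\La(\beta)$ be its rainbow closure. Let $\Delta=\Delta_N$ be the half twist on $N$ strands, and put
\[
e=\s_2\s_1^2\s_2,\qquad c=\s_2\s_1\s_3\s_2 .
\]
The set $\mathcal H$ of \cite{Hughes} consists of the links $\La(\beta)$ for the following braids.
\begin{itemize}
\item $A_n$: $\s_1^{n+1}$.
\item $D_n$, $n\ge4$: $\s_1^{n-2}e$.
\item $E_n$, $n=6,7,8$: $\s_1\s_2^2\s_1^2\s_2^{n-3}$.
\item $\tilde D_n$, $n\ge4$: $c^2\s_1^{n-4}$.
\item $\tilde E_n$, $n=6,7,8$: $c^2\s_3\s_1^{n-5}$.
\item $E_7^{(1,1)}$: $c^2\s_3^2\s_1^2=\Delta_4^2$, which gives the torus link $\La(4,4)$.
\item $E_8^{(1,1)}$: $c^2\s_3\s_1^4$. As in \cite{Hughes}, we work with the Legendrian isotopic torus link $\La(3,6)=\La(\Delta_3^4)$.
\end{itemize}
Write $\SG$ for the cluster modular group of the decorated sheaf moduli $\FM(\La)$, and $\DT\in\SG$ for the Donaldson--Thomas transformation.

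\begin{theorem}[Hughes]\label{thm:main}
Let $\La\in\mathcal H$. The cluster automorphisms induced by Legendrian loops of $\La$ generate a subgroup of finite index in $\SG$. Unless $\La$ is of type $\tilde D_n$, they generate $\SG$ together with $\DT$.
\end{theorem}

The element $\DT$ is central and its square is induced by a loop, so the theorem is a statement about $\bG=\SG/\langle\DT\rangle$. In finite and affine type, $\bG$ is a quotient of the symmetry group of the Dynkin diagram. Outside type $\tilde D_n$ it has order $1$, $2$ or $6$. It is therefore enough to find one loop that is nontrivial in $\bG$, or two loops that do not commute.

In extended affine type, $\bG$ is $\PSL_2(\Z)$ up to a kernel of order $1$ or $4$. Here the loops satisfy the braid relations, and one of them fixes a cluster variable and so is parabolic. Two distinct parabolic elements satisfying the braid relation always generate $\PSL_2(\Z)$.

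\begin{remark}
As in \cite{Hughes}, two kinds of results are quoted: the cluster structure on the sheaf moduli (Theorem \ref{thm:cluster}) and the structure of $\SG$ as an abstract group (Theorems \ref{thm:acyclic} and \ref{thm:tubular}). The latter two make no mention of loops. No result of \cite{Hughes} is used, and its theorems on general torus links, folding and fixed points are not treated here.
\end{remark}

{\bf Organization:} Section \ref{sec:background} defines the loops and proves the relations among them. Section \ref{sec:clusters} states the quoted results. Section \ref{sec:generators} proves Theorem \ref{thm:main}.

\section{Contact-geometric background}\label{sec:background}

Maps are composed from left to right, and commutations $\s_i\s_j=\s_j\s_i$ count as braid moves. We use the following identities, each a consequence of a few braid moves:
\begin{equation}\label{eq:ids}
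\s_1e=e\s_1,\quad \s_1c=c\s_3,\quad \s_3c=c\s_1,\quad \Delta_3^2=\s_1^2e,\quad \Delta_4=\s_1\s_3c .
\end{equation}

\subsection{Legendrian loops}
The link $\La(\beta)$ is Legendrian isotopic to the $(-1)$-framed closure of $\beta\Delta^2$. Braid moves in $\beta$ are Legendrian isotopies. So is the \emph{cyclic rotation} $\s_iw\to w\s_i$, which takes the first crossing around the closure and then back through the central braid $\Delta^2$.

\begin{definition}
A positive braid $u$ is a \emph{symmetry} of $\beta$ if $\beta=uw=wu$ for some positive braid $w$. The Legendrian loop $R_u$ of $\La(\beta)$ rewrites $\beta$ as $uw$, rotates the letters of $u$ one at a time, and returns from $wu$ to $\beta$ by braid moves.
\end{definition}

Thus $R_\beta$ is the full cyclic rotation of \cite{GSW20}, and the loops $R_{\s_i}$ are those of \cite{CasalsGao,CasalsNg}.

\subsection{Sheaves and flags}
A \emph{chain of type} $b=\s_{i_1}\cdots\s_{i_l}$ is a sequence of complete flags $F_0,\dots,F_l$ in $\C^N$ such that $F_{t-1}$ and $F_t$ differ exactly in their $i_t$-dimensional subspaces. It is \emph{closed} if $F_l=F_0$, and we then call $F_0$ its base point. The moduli $\SM_1(\La(\beta))$ of microlocal rank-one sheaves is the space of closed chains of type $\beta\Delta^2$ modulo $\GL_N$ \cite{STZ}.

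Taking a crossing around the closure moves the base point by one step. A braid move replaces the part of the chain lying over the affected letters by the unique chain of the new type with the same two ends. Any two sequences of braid moves between the same two words induce the same map on chains \cite{Deligne}; see also \cite[\S2]{ShenWeng}. Hence the space of chains depends only on the braid.

We also write $R_u$ for the automorphism of $\SM_1(\La(\beta))$ induced by the loop. The next lemma is the centralizer action of Brou\'e and Michel \cite{BM}; compare \cite{GS19}.

\begin{lemma}\label{lem:relations}
Let $\beta=uw=wu$. The automorphism $R_u$ presents a point as a closed chain of type $u\cdot w\Delta^2$ and moves the base point past $u$. It depends only on the braid $u$. If $u$, $v$ and $uv$ are symmetries of $\beta$, then $R_{uv}=R_uR_v$.
\end{lemma}

\begin{proof}
A braid move inside $u$, or inside the rest of the word, commutes with moving the base point past $u$. In the definition of $R_u$ we may therefore make all the base point moves first. The remaining braid moves give the canonical identification between chains of type $w\Delta^2u$ and chains of type $\beta\Delta^2$. This proves the first two claims.

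For the last, write $\beta=uvw'$ and start with a chain of type $u\cdot v\cdot w'\Delta^2$. Its image under $R_u$ has type $v\cdot w'\Delta^2u$, so $R_v$ moves the base point on past $v$.
\end{proof}

\section{Cluster structures and cluster modular groups}\label{sec:clusters}

\subsection{Cluster structures from positive braids}
A \emph{brick} in row $i$ of a word $\beta$ is a pair of consecutive occurrences of $\s_i$. The vertices of the quiver $Q_\beta$ are the bricks. Two bricks are joined by an arrow if they are neighbors in one row, or if they interlace in adjacent rows. This is the mutable quiver of the plabic fence of $\beta$, and we orient it in the usual way.

As in \cite{GK,Hughes}, frozen variables are ignored and quiver isomorphisms preserve arrows. An element of $\SG$ is thus a mutation sequence of $Q_\beta$ followed by an isomorphism back to $Q_\beta$, taken up to its action on cluster variables. Such a sequence acts trivially on the cluster variables if and only if it acts trivially on the cluster $\mathcal X$-coordinates $X_k$ \cite{Nakanishi}. We may therefore compute in $\SG$ using its action on the cluster $\mathcal X$-space $\SM_1(\La)$ in place of $\FM(\La)$.

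\begin{theorem}\label{thm:cluster}
Let $\beta$ be a positive word that contains every generator of $\Br_N$, and let $\La=\La(\beta)$.
\begin{enumerate}
\item \textup{\cite{STWZ,ShenWeng,CasalsWeng}} The space $\SM_1(\La)$ is irreducible and has a cluster $\mathcal X$-structure with quiver $Q_\beta$. The initial chart is the torus of rank-one local systems on a connected filling $L$ of $\La$. The bricks form a basis of $H_1(L)$, and $Q_\beta$ records the intersection form. Up to sign, the monomial $X^a$ is the monodromy along $a\in H_1(L)$. When $a$ is a component of $\La$, this is the microlocal monodromy along that component.
\item \textup{\cite{ShenWeng,GSW24,CasalsWeng}} A commutation does not change the seed. A move $\s_i\s_j\s_i\to\s_j\s_i\s_j$ induces the mutation at the brick formed by the two outer letters. Every other brick keeps its row and its extent outside the three letters. A cyclic rotation of $\s_i$ induces mutations in row $i$ only, and keeps the bricks of the other rows.
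\item \textup{\cite{GS18,ShenWeng}} The transformation $\DT$ belongs to the center of $\SG$. It sends each $X_k$ to $X_k^{-1}$ times a ratio of polynomials with constant term $1$.
\item \textup{\cite[\S2]{GSW20}, \cite{GSW24}} The full cyclic rotation satisfies $R_\beta=\DT^{\pm2}$.
\end{enumerate}
\end{theorem}

The sign in (4) depends on conventions and plays no role. By (2), every $R_u$ lies in $\SG$.

The labels in $\mathcal H$ are the mutation types of the quivers $Q_\beta$. In types $A$, $D$, $E$ the quiver is already the Dynkin diagram. Braid moves and rotations turn $c^2\s_1^a$ into $\s_3\s_2^2\s_3\,\s_2^a\,\s_1\s_2^2\s_1$, whose quiver is the tree $\tilde D_{a+4}$. The braid $c^2\s_3\s_1^a$ equals $e\s_3e\s_1^a$, which is a stabilization of $e^2\s_1^a$ and has the same quiver. Since $e\s_1=\s_2^2\s_1\s_2^2$, for $a=1,2,3$ the braid $e^2\s_1^a$ can be turned into
\[
\s_1\s_2^3\s_1^2\s_2^3,\qquad (\s_1\s_2^4)^2,\qquad \s_2^6\s_1\s_2^2\s_1^2,
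\]
whose quivers are the trees $\tilde E_6,\tilde E_7,\tilde E_8$. For $a=4$ it is $\Delta_3^4$. The two torus links have the mutable quivers of $\Gr(4,8)$ and $\Gr(3,9)$, which are of types $E_7^{(1,1)}$ and $E_8^{(1,1)}$ \cite{Scott,BG}.

\subsection{Cluster modular groups}
We need only the quotient $\bG=\SG/\langle\DT\rangle$. In a cluster category, $\DT^{\pm1}$ acts as the Auslander--Reiten translation $\tau$ \cite{Keller}.

\begin{theorem}[{\cite[Theorem 1.1 and Table 1]{ASS}}]\label{thm:acyclic}
In finite and affine type, $\bG$ is the group shown in Table \ref{tab:groups}.
\end{theorem}

Indeed, \cite{ASS} identifies $\SG$ with the automorphism group of the transjective component of the Auslander--Reiten quiver. Modulo $\tau$, this is the symmetry group of the diagram in affine type. In finite type it is the quotient of that group by the opposition involution $-w_0$.

\begin{table}[ht]
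\begin{tabular}{l|l|l}
Cluster type & $\bG$ & Symmetries $u$ used\\
\hline
$A_n$, $D_{2k+1}$, $E_6$, $E_7$, $E_8$, $\tilde E_8$ & trivial & none\\
$\tilde D_n$ & finite & none\\
$D_{2k}$ ($k\ge3$), $\tilde E_7$ & $\Z_2$ & $\s_1$\\
$D_4$ & $S_3$ & $\s_1,\s_2$\\
$\tilde E_6$ & $S_3$ & $\s_1,c$\\
$E_7^{(1,1)}$ & see Theorem \ref{thm:tubular} & $\s_1,\s_2,\s_3$\\
$E_8^{(1,1)}$ & $\PSL_2(\Z)$ & $\s_1,\s_2$
\end{tabular}
\medskip
\caption{The groups $\bG$, and the loops $R_u$ used besides $R_\beta$.}
\label{tab:groups}
\end{table}

\begin{theorem}[\cite{BKL,BG,BGJ,FuGeng}]\label{thm:tubular}
In types $E_7^{(1,1)}$ and $E_8^{(1,1)}$ there is a surjective homomorphism $\pi\colon\bG\to\PSL_2(\Z)$, whose kernel has order $4$ and $1$ respectively. Each cluster variable has a slope in $\PP^1(\Q)$, and $\SG$ acts on slopes through $\pi$.
\end{theorem}

The sources are phrased in terms of the cluster category $\SC$ of the weighted projective line $\XX$ with weights $(4,4,2)$, respectively $(6,3,2)$. Here is the translation. By \cite{BG}, cluster variables and seeds correspond to the indecomposable rigid objects and the cluster-tilting objects of $\SC$, compatibly with mutation. This gives the slopes and a homomorphism $\Aut(\SC)\to\SG$, which is injective \cite[Proposition 3.5]{BGJ}.

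It is also surjective. An element $g\in\SG$ takes the canonical cluster-tilting object $T$ to an object $T'$ with the same quiver. As $\XX$ has three weights, $T$ and $T'$ have isomorphic endomorphism algebras \cite{FuGeng}. Hence some autoequivalence takes $T$ to $T'$ \cite[Corollary 3.3 and Remark 3.4]{BGJ}. It differs from $g$ by a permutation of arms of equal weight in the quiver of $T$, and such a permutation comes from $\Aut(\XX)$.

Finally, $\Aut(\SC)$ acts on slopes through a surjection onto $\PSL_2(\Z)$ with kernel $\Pic_0(\XX)\rtimes\Aut(\XX)$; see \cite[Proposition 7.4]{BKL} and \cite[Theorem 6.3]{LM}. This kernel has order $8\cdot2$, respectively $6\cdot1$. It contains $\tau$, which has order $4$, respectively $6$.

\section{Legendrian loops as generators}\label{sec:generators}

Let $\LL\subseteq\SG$ be the subgroup generated by the loops $R_u$, and let $\bL$ be its image in $\bG$. Since $\DT$ is central and $\DT^2\in\LL$, the index of $\LL$ in $\langle\LL,\DT\rangle$ is at most two. Theorem \ref{thm:main} therefore follows once we show that $\bL$ has finite index in $\bG$ in type $\tilde D_n$, and that $\bL=\bG$ in all other types.

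\subsection{Permutations of the components}

\begin{lemma}\label{lem:components}
Suppose that $\La(\beta)$ has $r\ge3$ components. There is a homomorphism $\partial$ from $\bG$ to a group containing $S_r$ with the following property. If $\s_i$ is a symmetry of $\beta$, then $\partial(R_{\s_i})$ exchanges the components through strands $i$ and $i+1$ and fixes the others.
\end{lemma}

\begin{proof}
Let $K\subseteq H_1(L)$ be the kernel of the intersection form. Since $L$ is connected, $K$ is generated by the classes $\lambda_1,\dots,\lambda_r$ of the components, with the single relation $\sum\lambda_j=0$.

Mutation at $k$ changes the basis of $H_1(L)$ and multiplies $X^a$ by a power of $1+X_k$. Up to sign, the exponent is the intersection number of $a$ with $k$. The monomials $X^a$ with $a\in K$ therefore form the same group of functions in every seed, and so $\SG$ acts on $K$.

For $a\in K$, Theorem \ref{thm:cluster}(3) says that $\DT$ sends $X^a$ to $X^{-a}$ times a ratio of polynomials with constant term $1$. The result is a monomial, so the ratio is $1$. Thus $\DT$ acts on $K$ as $-1$, and we obtain
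\[
\partial\colon\bG\longrightarrow\GL(K)/\{\pm1\}.
\]
For $r\ge3$ the $2r$ elements $\pm\lambda_j$ are distinct, so permuting the $\lambda_j$ embeds $S_r$ in this group.

Up to sign, $X^{\lambda_j}$ is the microlocal monodromy along the $j$th component, and a Legendrian isotopy carries this monodromy along with the component \cite{STZ}. The loop $R_{\s_i}$ moves the base point across a crossing of strands $i$ and $i+1$, so it exchanges the corresponding classes.
\end{proof}

\subsection{Finite and affine type}
The link of type $\tilde E_6$ has only two components, so it needs a different test.

\begin{lemma}\label{lem:E6}
For $\beta=c^2\s_3\s_1$, the elements $R_{\s_1}$ and $R_c$ of $\SG$ do not commute.
\end{lemma}

\begin{proof}
By \eqref{eq:ids}, the braids $\s_1$, $\s_3$, $c$ and $\s_1c=c\s_3$ are symmetries of $\beta$. Lemma \ref{lem:relations} gives $R_{\s_1}R_c=R_cR_{\s_3}$, so it suffices to show that $R_{\s_1}\ne R_{\s_3}$.

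Write $\beta\Delta^2=\s_1^3w$ with $w=\s_3^3c^4$. In a closed chain of this type, the flags $F_0,\dots,F_3$ share a plane $P$. Let $\ell_0,\dots,\ell_3\subset P$ be their lines; consecutive lines are distinct. With brackets denoting determinants in $P$, the cross-ratio
\[
x=\frac{[\ell_0\ell_2]\,[\ell_1\ell_3]}{[\ell_0\ell_1]\,[\ell_2\ell_3]}
\]
is a regular function on $\SM_1(\La)$.

The loop $R_{\s_3}$ commutes a letter $\s_3$ past $\s_1^3$, moves the base point past it, and then makes braid moves to the right of $\s_1^3$. None of these steps changes the four lines, so $R_{\s_3}^*x=x$.

The loop $R_{\s_1}$ is $\s_1^3w\to\s_1^2\,w\s_1\to\s_1^2\,\s_1w$. It replaces the four lines by $\ell_1,\ell_2,\ell_3,\ell_4$, where $\ell_4$ is produced by the braid moves $w\s_1\to\s_1w$. These moves do not involve $F_2$, so $\ell_4$ does not depend on $\ell_2$. We have
\[
R_{\s_1}^*x=\frac{[\ell_1\ell_3]\,[\ell_2\ell_4]}{[\ell_1\ell_2]\,[\ell_3\ell_4]} .
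\]

There is a closed chain with $\ell_0,\ell_1,\ell_3$ distinct. Indeed, $c^2$ contains the reduced word $c\s_1\s_3$ of the longest permutation as a subword, so any two opposite flags are the ends of a chain of type $c^2$. Any two flags are then the ends of a chain of type $c^4$, and the first six steps of a closed chain can be chosen freely.

In such a chain, keep all flags but $F_2$ fixed and let $\ell_2$ tend to $\ell_3$. Then $x$ tends to infinity, while $R_{\s_1}^*x$ stays bounded. So $R_{\s_1}^*x\ne R_{\s_3}^*x$. Since $\SM_1(\La)$ is irreducible, the two functions also differ on the initial chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in finite and affine type]
For the first two rows of Table \ref{tab:groups} there is nothing left to prove. Three cases remain.
\begin{enumerate}
\item[$D_{2k}$, $\tilde E_7$:] Here $k\ge3$ and $\bG\cong\Z_2$. By \eqref{eq:ids}, $\s_1$ is a symmetry of $\s_1^{2k-2}e$ and of $c^2\s_3\s_1^2$. Both links have three components, and strands $1$ and $2$ lie on different ones. So $\partial(R_{\s_1})\neq1$, and $\bL=\bG$.
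\item[$D_4$:] The braid $\beta=\Delta_3^2$ is central, and the link has three components. The transpositions $\partial(R_{\s_1})$ and $\partial(R_{\s_2})$ generate $S_3$. So $\bL$ has at least six elements and equals $\bG$.
\item[$\tilde E_6$:] Every proper subgroup of $\bG\cong S_3$ is cyclic. Since $\DT$ is central, the preimage in $\SG$ of such a subgroup is abelian. By Lemma \ref{lem:E6}, $\LL$ is not abelian, so $\bL=\bG$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The torus links $\La(3,6)$ and $\La(4,4)$}
Let $\beta=\Delta_3^4$ or $\Delta_4^2$, and put $s_i=R_{\s_i}$. Since $\beta$ is central and divisible by $\Delta$, every positive lift of a permutation is a symmetry of $\beta$. By Lemma \ref{lem:relations}, the $s_i$ satisfy the braid relations. The link has $N$ components, and $\partial(s_i)=(i\ \,i{+}1)$.

The following fact is also observed in \cite{Hughes}, where it is read off from the full mutation sequence and used for a different purpose.

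\begin{lemma}\label{lem:fixed}
The element $s_1$ fixes a cluster variable.
\end{lemma}

\begin{proof}
By \eqref{eq:ids} we have $\beta=\s_1uv$, where $(u,v)=(\s_1^3e,\,e)$ if $N=3$ and $(u,v)=(\s_1\s_3^2c,\,c)$ if $N=4$. Put $j=1$ in the first case and $j=3$ in the second. Then $v\s_1=\s_jv$ and $u\s_j=\s_1u$. Marking a place in the word by a bar, we can carry out the loop as
\[
\s_1u\mid v\ \longrightarrow\ u\mid v\s_1\ \longrightarrow\ u\mid\s_jv\ =\ u\s_j\mid v\ \longrightarrow\ \s_1u\mid v .
\]
At every stage $\s_2$ occurs on both sides of the bar, so exactly one brick of row $2$ spans the bar.

Apply Theorem \ref{thm:cluster}(2) to this brick. The first arrow is a rotation and mutates only in row $1$. The other arrows consist of braid moves lying on one side of the bar. Such a move does not mutate at our brick, and takes it to the brick of row $2$ that spans the bar. Sliding the bar past $\s_j$ does not change the brick, because $j\ne2$. So this vertex is never mutated and returns to itself.
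\end{proof}

The next lemma is the familiar argument that two Dehn twists satisfying the braid relation have intersection number one; compare \cite[Chapter 3]{FM}. For a primitive vector $p\in\Z^2$, let $T_p$ be the transvection $z\mapsto z+\det(p,z)\,p$. The stabilizer of the line of $p$ in $\PSL_2(\Z)$ is $\langle T_p\rangle$, and $gT_pg^{-1}=T_{gp}$.

\begin{lemma}\label{lem:psl}
Let $A\ne B$ be elements of $\PSL_2(\Z)$ with $ABA=BAB$. If $A$ fixes a point of $\PP^1(\Q)$, then $A$ and $B$ generate $\PSL_2(\Z)$.
\end{lemma}

\begin{proof}
Write $A=T_p^k$. Since $B=(AB)A(AB)^{-1}$, we have $B=T_q^k$ with $q=\pm ABp$. Put $d=\det(p,q)$. As $A\neq B$, both $k$ and $d$ are nonzero. Now
\[
\pm q=ABp=A(p-kd\,q)=(1-k^2d^2)\,p-kd\,q ,
\]
so $kd=\pm1$. Hence $p,q$ is a basis of $\Z^2$. In this basis $A$ and $B$ are, up to inversion, the two elementary matrices, which generate $\PSL_2(\Z)$.
\end{proof}

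\begin{proof}[Proof of Theorem \ref{thm:main} in extended affine type]
Let $\pi$ be as in Theorem \ref{thm:tubular}. By Lemma \ref{lem:fixed}, $\pi(s_1)$ fixes a slope. The permutation $\partial(s_1s_2^{-1})$ has order three, while $\ker\pi$ has order $1$ or $4$. Hence $\pi(s_1)\ne\pi(s_2)$, and Lemma \ref{lem:psl} gives $\pi(\bL)=\PSL_2(\Z)$. For $\La(3,6)$ the map $\pi$ is injective, so $\bL=\bG$.

For $\La(4,4)$ it remains to show that $\ker\pi\subseteq\bL$. Write $\pi(s_1)=T_p^k$, where $k\ne0$. The element $\pi(s_3)$ is conjugate to $\pi(s_1)$, so it equals $T_{p'}^k$ for some $p'$. It also commutes with $\pi(s_1)$, so it fixes the line of $p$, and $p'=\pm p$. Thus $s_1s_3^{-1}$ and all its conjugates under $\bL$ lie in $\bL\cap\ker\pi$. Since $\partial(\bL)\supseteq S_4$, their images under $\partial$ include the three conjugates of $(1\,2)(3\,4)$. So $\bL\cap\ker\pi$ has at least four elements and is all of $\ker\pi$.
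\end{proof}

\end{document}
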